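\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[utf8]{inputenc}

\title{Hypercyclic algebras for all non-exponential convolution operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\veps}{\varepsilon}
\def\NN{\mathbb N}
\def\CC{\mathbb C}
\DeclareMathOperator{\card}{card}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We prove that a convolution operator $\phi(D)$ on $H(\CC^s)$ supports a hypercyclic algebra if and only if $\phi$ is not a multiple of an exponential function. The algebra can then be chosen dense, free on infinitely many generators and upper frequently hypercyclic. We also construct frequently hypercyclic algebras for the non-exponential symbols of positive lower type and for the derivation operator.
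\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a continuous linear operator on a topological algebra $X$. A vector $x$ is hypercyclic for $T$ if $\{n;\ T^nx\in V\}$ is nonempty for every nonempty open set $V\subset X$. It is upper frequently hypercyclic (resp.\ frequently hypercyclic) if all these sets have positive upper (resp.\ lower) density. A nontrivial subalgebra whose nonzero elements are all hypercyclic is called a hypercyclic algebra, and (upper) frequently hypercyclic algebras are defined in the same way. The theory began with translations and differentiation on the algebra of entire functions. Our purpose is to determine exactly which convolution operators have a hypercyclic algebra.

\subsection{Convolution operators}

Godefroy and Shapiro \cite{GS91} proved that the operators on $H(\CC^s)$ commuting with translations are the operators $\phi(D)$, with $\phi$ entire of exponential type, and that they are hypercyclic unless $\phi$ is constant. Aron, Conejero, Peris and Seoane-Sep\'ulveda \cite{ACPS07} noticed that a translation has no hypercyclic algebra. In contrast, $D$ has one, by results of Shkarin \cite{Shk10} and of Bayart and Matheron \cite{BM09}. More examples were given in \cite{BCoP18,BP20}.

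For $s=1$ and $|\phi(0)|<1$, Bayart \cite{B19} showed that $\phi(D)$ has a hypercyclic algebra exactly when $\phi$ is not a multiple of an exponential function. He also treated some symbols with $|\phi(0)|\geq1$, and left as a conjecture that no condition on $\phi(0)$ is needed. For $|\phi(0)|=1$, B\`es, Ernst and Prieto \cite{BEP20} settled the case of subexponential growth and several cases described by the zeros of $\phi$. For $|\phi(0)|>1$, Bayart, Costa J\'unior and Papathanasiou \cite{BCP21} gave a criterion which applies, for instance, when $\phi$ tends to zero along a half-line. All these results require, for every $n$, a point $a$ such that $|\phi|<1$ at $a,2a,\dots,na$. They therefore say nothing about an operator as simple as $2I+D$.

Our main theorem proves the conjecture, in every dimension and with a stronger conclusion. By a multiple of an exponential function we mean a function $c\exp(a_1z_1+\cdots+a_sz_s)$, constants included. For a sequence $u=(u_i)_{i\geq1}$ of functions and a multi-index $\alpha\in\NN^d$, where $\NN=\{0,1,\dots\}$, we put $u^\alpha=u_1^{\alpha_1}\cdots u_d^{\alpha_d}$ and $|\alpha|=\alpha_1+\cdots+\alpha_d$.

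\begin{theorem}\label{thm:main}
Let $s\geq1$ and let $\phi$ be an entire function of exponential type on $\CC^s$. The following are equivalent.
\begin{enumerate}[(i)]
\item $\phi(D)$ supports a hypercyclic algebra.
\item $\phi(D)$ supports a dense upper frequently hypercyclic algebra, freely generated by an infinite sequence.
\item There is a residual set of sequences $u$ in $H(\CC^s)$ such that, for every $d\geq 1$ and every finite nonempty $A\subset\NN^d\setminus\{0\}$, the vector $(u^\alpha)_{\alpha\in A}$ is upper frequently hypercyclic for $\phi(D)\oplus\cdots\oplus\phi(D)$.
\item $\phi$ is not a multiple of an exponential function.
\end{enumerate}
\end{theorem}

In particular, for a generic $f$, the powers $f,f^2,\dots,f^n$ approach $n$ unrelated targets at the same times. For $s=1$, it was known from \cite[Theorem 1.3]{B19} that they can be separately hypercyclic.

\subsection{Frequent hypercyclicity}

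It is shown in \cite{BCP21} that $D$ has an upper frequently hypercyclic algebra, and that a suitable weighted shift on $c_0$ has a frequently hypercyclic algebra for the coordinatewise product. Falc\'o and Grosse-Erdmann \cite{FG20} proved that $D$ has no frequently hypercyclic algebra for the Hadamard product. For the pointwise product, we know of no earlier convolution operator with such an algebra. There are many.

\begin{theorem}\label{thm:frequent}
Let $\phi$ be an entire function of exponential type on $\CC^s$ which is not a multiple of an exponential function. Suppose that $\phi$ has positive lower type, that is,
\[\liminf_{x\to+\infty}\frac1x\log\max_{|z|\leq x}|\phi(z)|>0.\]
Then $\phi(D)$ supports a dense frequently hypercyclic algebra, freely generated by an infinite sequence. The generators can be taken of exponential type at most $r$, for any $r>0$ such that $\max_{|z|\leq r}|\phi(z)|>1$.
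\end{theorem}

This applies to $\cos z$, to $ze^z$ and to $e^z-\lambda$ for all $\lambda\neq0$. We do not know whether the growth assumption can always be dropped. It is not a necessary condition.

\begin{theorem}\label{thm:maclane}
The operator $D$ on $H(\CC)$ supports a frequently hypercyclic algebra.
\end{theorem}

\subsection{Composition operators}

Answering a question of \cite{BCoP18}, Bayart \cite[Theorem 1.4]{B19} found hypercyclic algebras for polynomials $P(C_\varphi)$ in a composition operator $C_\varphi f=f\circ\varphi$, under the assumption $|P(1)|<1$. Theorem \ref{thm:frequent} gives a complete description.

\begin{corollary}\label{cor:composition}
Let $\varphi$ be a univalent self-map, without fixed point, of a simply connected domain $\Omega\subset\CC$, and let $P$ be a polynomial. If $P(z)=cz^k$, then $P(C_\varphi)$ has no hypercyclic algebra in $H(\Omega)$. In every other case it supports a dense frequently hypercyclic algebra, freely generated by an infinite sequence.
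\end{corollary}

\subsection{Strategy and organization of the paper}

As in \cite{BCoP18,B19}, we perturb a given function by a small combination of exponentials, and we expand the powers of the result. In those papers, the exponentials are chosen so that every unwanted term tends to zero under $\phi(D)^N$. Here the unwanted terms may be exponentially large, and we cancel them.

For each monomial we arrange that one term of the expansion dominates all the others and depends linearly on unknown coefficients attached to that monomial. Lagrange interpolation moves the other terms to the frequencies of the dominant one, and a fixed point theorem solves the resulting nonlinear system. Two ingredients have antecedents in \cite{B19}. A main term which is linear in the perturbation appears in \cite[Section 3]{B19}. Moreover, \cite[Lemma 2.2]{B19} provides a direction in which $\log|\phi|$ is strictly convex; we shall use a direction in which it is strictly concave.

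Section \ref{sec:dominant} contains this construction. In Section \ref{sec:upper} we combine it with a Baire argument, in the spirit of \cite{BM09,BCP21}, to prove Theorem \ref{thm:main}. Theorem \ref{thm:frequent} and Corollary \ref{cor:composition} are proved in Section \ref{sec:frequent}, and Theorem \ref{thm:maclane} in Section \ref{sec:maclane}.

\section{Dominant eigenvalues}\label{sec:dominant}

\subsection{Notations}

Unless otherwise stated, $\phi$ has exponential type and is not a multiple of an exponential function, $X=H(\CC^s)$ and $T=\phi(D)$. We write $\lambda\cdot z=\sum_j\lambda_jz_j$, and $B(r)$ is the closed Euclidean ball of centre $0$ and radius $r$. The functions $E(\lambda)(z)=e^{\lambda\cdot z}$ satisfy $TE(\lambda)=\phi(\lambda)E(\lambda)$ and $E(\lambda)E(\mu)=E(\lambda+\mu)$. We set
\[\psi=\log|\phi|,\qquad m(r)=\max_{B(r)}\psi.\]
The function $\psi$ is continuous with values in $[-\infty,+\infty)$. The function $m$ is strictly increasing and unbounded, and it is a convex function of $\log r$ by the three circles theorem.

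For $f\in X$ and $r>0$, let $\|f\|_r\in[0,+\infty]$ be the infimum of the total variations of the complex measures $\mu$ on $B(r)$ such that $f=\int E(\lambda)\,d\mu(\lambda)$. This quantity is nonincreasing in $r$ and countably subadditive in $f$. It is finite for every polynomial, by Cauchy's formula for the derivatives of $\lambda\mapsto E(\lambda)$ at $0$. Whenever the norms on the right are finite,
\begin{equation}\label{eq:norms}
|f(z)|\leq e^{r|z|}\|f\|_r,\quad \|fg\|_{r+r'}\leq\|f\|_r\|g\|_{r'},\quad \|T^Nf\|_r\leq e^{Nm(r)}\|f\|_r.
\end{equation}

\subsection{A general cancellation result}

If $\|g_i\|_r\leq1$ for all $i$, then $T^N(g^\alpha)$ has size at most $e^{Nm(|\alpha|r)}$. The next theorem allows us to use $T^N(g^\alpha)$ to cancel any error of smaller exponential order, for finitely many $\alpha$ at once. It is stated in terms of fixed points because, in the applications, the errors depend on $g$.

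\begin{theorem}\label{thm:cancel}
Let $A\subset\NN^d\setminus\{0\}$ be finite and nonempty, and let $r,R,\gamma>0$. Endow
\[\mathcal Y_N=\big\{y\in X^A;\ \|y_\alpha\|_R\leq e^{N(m(|\alpha|r)-\gamma)}\text{ for all }\alpha\in A\big\}\]
with the topology of $X^A$. There exists $\rho>0$ such that, for every large $N$, one can find a nonempty compact convex set $K_N$ in a finite-dimensional space and continuous maps
\[g_N:K_N\to X^d,\qquad \Phi_N:K_N\times\mathcal Y_N\to K_N\]
with the following properties.
\begin{enumerate}[(a)]
\item $\|g_{N,i}(c)\|_r\leq e^{-\rho N}$ for all $c\in K_N$ and $1\leq i\leq d$.
\item If $\Phi_N(c,y)=c$, then for all $\alpha\in A$ and $0\leq j\leq\rho N$,
\[\big|T^{N+j}\big(g_N(c)^\alpha\big)+T^jy_\alpha\big|<e^{-N}\quad\text{on }B(\rho N).\]
\end{enumerate}
\end{theorem}

Some vocabulary will help to describe the expansion of $g^\alpha$. An \emph{alphabet} is a finite set $S$ of letters, partitioned into $S_1,\dots,S_d$, where each letter $\sigma$ has a frequency $\lambda_\sigma\in\CC^s$ and a cost $t_\sigma>0$. A \emph{word of type $\alpha$} is an unordered list $\kappa$ of letters, with repetitions allowed, containing $\alpha_i$ letters of $S_i$ for each $i$. We denote by $\lambda(\kappa)$ and $t(\kappa)$ the sums of the frequencies and of the costs of its letters. The \emph{value} of $\kappa$ is $\psi(\lambda(\kappa))-t(\kappa)$.

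\begin{lemma}\label{lem:alphabet}
Let $A$, $r$, $\gamma$ be as above. There is an alphabet, with $|\lambda_\sigma|<r$ for all $\sigma$, such that for every $\alpha\in A$:
\begin{enumerate}[(1)]
\item the largest value $M_\alpha$ of a word of type $\alpha$ is attained by a single word $\kappa_\alpha$, and $M_\alpha>m(|\alpha|r)-\gamma$;
\item some letter $\sigma_\alpha$ occurs exactly once in $\kappa_\alpha$ and does not occur in $\kappa_\beta$ for $\beta\in A\setminus\{\alpha\}$.
\end{enumerate}
\end{lemma}

The second lemma is a quantitative form of the fact, used in \cite{GS91}, that exponentials with frequencies in a small ball span a dense subspace.

\begin{lemma}\label{lem:interpolation}
Let $w\in\CC^s$ and $\delta,R>0$. For $k\geq1$ let
\[Z_k=\big\{\xi\in\CC^s;\ \xi_1^k=\cdots=\xi_s^k=(\delta/\sqrt s)^k\big\}\subset B(\delta).\]
There exists $C\geq1$ such that, for every $k\geq 1$, there are continuous linear forms $L_\xi$ on $X$, $\xi\in Z_k$, satisfying, whenever $\|f\|_R<\infty$ and $|z|\leq k$,
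\begin{gather*}
\sum_{\xi\in Z_k}|L_\xi(f)|\leq C^k\|f\|_R,\\
\Big|f(z)-\sum_{\xi\in Z_k}L_\xi(f)E(w+\xi)(z)\Big|\leq\Big(\frac{C|z|}k\Big)^k\|f\|_R.
\end{gather*}
\end{lemma}

We first derive the theorem from these two lemmas.

\begin{proof}[Proof of Theorem \ref{thm:cancel}]
Increasing $R$ enlarges $\mathcal Y_N$, so we may assume that $R\geq|\alpha|r$ for all $\alpha\in A$. Take the alphabet of Lemma \ref{lem:alphabet} and put $w_\alpha=\lambda(\kappa_\alpha)$. Choose $\eta>0$ such that, for each $\alpha\in A$, the number $M_\alpha-3\eta$ is larger than $m(|\alpha|r)-\gamma$ and than the value of each word $\kappa\neq\kappa_\alpha$ of type $\alpha$. By continuity, there is $\delta>0$ such that $|\lambda_\sigma|+\delta\leq r$ for all $\sigma$ and, for all such $\alpha$ and $\kappa$,
\begin{align}
\psi(w_\alpha+\xi)-t(\kappa_\alpha)&\geq M_\alpha-\eta&&\text{if }|\xi|\leq\delta,\label{eq:big}\\
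\psi(\lambda(\kappa)+\xi)-t(\kappa)&\leq M_\alpha-3\eta&&\text{if }|\xi|\leq|\alpha|\delta.\label{eq:small}
\end{align}
Let $C$ be a constant for which Lemma \ref{lem:interpolation} holds at all the points $w_\alpha$. Fix $\tau>0$ with $C^\tau\leq e^\eta$. Given $N$, put $k=\lceil\tau N\rceil$, so that $C^k\leq Ce^{\eta N}$, and let $L_{\alpha,\xi}$, $\xi\in Z_k$, be the forms associated with $w_\alpha$.

Let $K_N$ be the set of all $c\in\CC^{A\times Z_k}$ such that $\sum_\xi|c_{\alpha,\xi}|\leq1$ for each $\alpha$. For $c\in K_N$, set $f_{\sigma_\alpha}=\sum_\xi c_{\alpha,\xi}E(\xi)$ for $\alpha\in A$, and $f_\sigma=1$ for the other letters. Define
\[g_{N,i}(c)=\sum_{\sigma\in S_i}e^{-Nt_\sigma}E(\lambda_\sigma)f_\sigma.\]
Then $\|g_{N,i}(c)\|_r\leq\sum_\sigma e^{-Nt_\sigma}$. Thus (a) holds for large $N$ as soon as $\rho<\min_\sigma t_\sigma$.

Expanding $g_N(c)^\alpha$ gives at most $\card(S)^{|\alpha|}$ products, each of which corresponds to a word $\kappa$ of type $\alpha$. Such a product is a finite sum $e^{-Nt(\kappa)}\sum_\xi b_\xi E(\lambda(\kappa)+\xi)$, where $\sum|b_\xi|\leq1$, $|\xi|\leq|\alpha|\delta$ and $|\lambda(\kappa)+\xi|\leq R$. The word $\kappa_\alpha$ arises $n_\alpha\geq1$ times. By Lemma \ref{lem:alphabet}(2), the corresponding product is $e^{-Nt(\kappa_\alpha)}E(w_\alpha)f_{\sigma_\alpha}$. Hence
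\begin{equation}\label{eq:expansion}
T^N\big(g_N(c)^\alpha\big)=\sum_{\xi\in Z_k}\omega_{\alpha,\xi}\,c_{\alpha,\xi}E(w_\alpha+\xi)+G_\alpha(c),
\end{equation}
where $\omega_{\alpha,\xi}=n_\alpha e^{-Nt(\kappa_\alpha)}\phi(w_\alpha+\xi)^N$ and $G_\alpha:K_N\to X$ is continuous. By \eqref{eq:big}, \eqref{eq:small} and the choice of $\eta$, for $c\in K_N$ and $y\in\mathcal Y_N$,
\[|\omega_{\alpha,\xi}|\geq e^{N(M_\alpha-\eta)},\qquad \|G_\alpha(c)+y_\alpha\|_R\leq C'e^{N(M_\alpha-3\eta)},\]
with $C'$ independent of $N$. We define a continuous map by
\[\Phi_N(c,y)_{\alpha,\xi}=-\frac{L_{\alpha,\xi}\big(G_\alpha(c)+y_\alpha\big)}{\omega_{\alpha,\xi}}.\]
Since $\sum_\xi|\Phi_N(c,y)_{\alpha,\xi}|\leq C^kC'e^{-2\eta N}\leq CC'e^{-\eta N}$, it takes its values in $K_N$ when $N$ is large.

Fix $\rho_0\in(0,\tau/C)$ such that $(C\rho_0/\tau)^\tau e^{M_\alpha}\leq e^{-3}$ for all $\alpha\in A$. Suppose that $\Phi_N(c,y)=c$ and write $f=G_\alpha(c)+y_\alpha$. Then \eqref{eq:expansion} becomes
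\[T^N\big(g_N(c)^\alpha\big)+y_\alpha=f-\sum_\xi L_{\alpha,\xi}(f)E(w_\alpha+\xi).\]
By Lemma \ref{lem:interpolation}, the modulus of this function on $B(\rho_0N)$ is at most
\[C'(C\rho_0/\tau)^{\tau N}e^{NM_\alpha}\leq C'e^{-3N},\]
which is less than $e^{-2N}$ for large $N$. Finally, $T$ is continuous and commutes with translations, so there is $b>0$ such that $|Th(z)|\leq e^b\sup_{z+B(b)}|h|$ for all $h\in X$ and $z\in\CC^s$. Iterating this inequality gives (b) as soon as $(1+b)\rho\leq\rho_0$ and $b\rho\leq1$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:alphabet}}

On the connected open set $\Omega_\phi=\{\phi\neq0\}$, consider the holomorphic map $\ell=(\partial_1\phi,\dots,\partial_s\phi)/\phi$. The real differential of $\psi$ at $z$ is $x\mapsto\operatorname{Re}(\ell(z)\cdot x)$. Since $\phi$ is not a multiple of an exponential function, $\ell$ is not constant. For $b\in(\CC^s)^d$ we write $\alpha b=\sum_i\alpha_ib_i\in\CC^s$.

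\medskip\noindent\textbf{Fact.} \emph{Let $\alpha\in A$. The set $\mathcal Z_\alpha$ of all $b$ such that $\alpha b\in\Omega_\phi$ and either $\ell'(\alpha b)=0$, or $\beta b\in\Omega_\phi$ and $\ell(\alpha b)=\ell(\beta b)$ for some $\beta\in A\setminus\{\alpha\}$, has Lebesgue measure zero.}
\medskip

Each of these equations is holomorphic on the complement of a proper analytic subset of $(\CC^s)^d$, which is connected. It is thus enough to check that none of them holds identically. For the first one, this is because $\ell$ is not constant. Suppose that $\ell(\alpha b)=\ell(\beta b)$ identically. If $\alpha$ and $\beta$ are linearly independent, then $b\mapsto(\alpha b,\beta b)$ is onto and $\ell$ is constant, which is false. Otherwise $\beta=t\alpha$ with $t>0$, $t\neq1$. For $z\in\Omega_\phi$, the meromorphic map $\zeta\mapsto\ell(\zeta z)$ is then invariant under $\zeta\mapsto t\zeta$, and its Laurent expansion at $0$ shows that it is constant. So $\zeta\mapsto\phi(\zeta z)$ has a constant logarithmic derivative and has no zero. Therefore $0\in\Omega_\phi$ and $\ell(z)=\ell(0)$ for all $z\in\Omega_\phi$, again a contradiction. The Fact is proved.

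\medskip\noindent\textbf{Step 1: separating the monomials.}
For each $\alpha\in A$ choose $h^0_\alpha$ with $|h^0_\alpha|<r$ and $\psi(|\alpha|h^0_\alpha)>m(|\alpha|r)-\gamma$. Take $r'$ with $\max_\alpha|h^0_\alpha|<r'<r$. For $\veps>0$, $a\in(\CC^s)^d$ and $|h|<r'$, put
\[q(h)=\frac{\veps}{r'^2-|h|^2},\qquad F_\alpha(h)=\psi(\alpha a+|\alpha|h)-|\alpha|q(h).\]
The function $q$ is positive and strictly convex. We fix $\veps$ and a neighbourhood $O$ of $0$ so small that, for $a\in O$, we have $|a_i|<r-r'$ for all $i$ and $F_\alpha(h^0_\alpha)>m(|\alpha|r)-\gamma$ for all $\alpha\in A$.

Since $F_\alpha(h)\to-\infty$ as $|h|\to r'$, the set $H_\alpha$ of points where $F_\alpha$ attains its maximum is nonempty. Let $h\in H_\alpha$ and $b=(a_1+h,\dots,a_d+h)$. Then $\alpha b\in\Omega_\phi$, and the vanishing of the differential of $F_\alpha$ at $h$ reads
\begin{equation}\label{eq:critical}
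\ell(\alpha b)=\frac{2\veps\overline h}{(r'^2-|h|^2)^2}.
\end{equation}
As a function of $h$, the right hand side is a smooth diffeomorphism from $\{|h|<r'\}$ onto $\CC^s$. Denote its inverse by $\Theta$. Then $a=\Xi_\alpha(b)$, where
\[\Xi_\alpha(b)=\big(b_i-\Theta(\ell(\alpha b))\big)_{1\leq i\leq d}.\]
The map $\Xi_\alpha$ does not depend on $a$ and is smooth from an open subset of $(\CC^s)^d$ into $(\CC^s)^d$. Hence $\Xi_\alpha(\mathcal Z_\alpha)$ has measure zero. We now fix $a\in O$ outside $\bigcup_{\alpha\in A}\Xi_\alpha(\mathcal Z_\alpha)$.

With this choice, the point $b$ above never belongs to $\mathcal Z_\alpha$. If $h$ were also in $H_\beta$ for some $\beta\neq\alpha$, then \eqref{eq:critical} would give $\ell(\alpha b)=\ell(\beta b)$. So the sets $H_\alpha$ are pairwise disjoint. We pick $h_\alpha\in H_\alpha$ and put $z_\alpha=\alpha a+|\alpha|h_\alpha$. We also know that $\ell'(z_\alpha)\neq0$.

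\medskip\noindent\textbf{Step 2: a first alphabet.}
For $1\leq i\leq d$ and $\beta\in A$, put in $S_i$ a letter $(i,\beta)$ with frequency $a_i+h_\beta$ and cost $q(h_\beta)$. Consider a word of type $\alpha$, with letters $(i_1,\beta_1),\dots,(i_n,\beta_n)$, $n=|\alpha|$. Let $h$ be the mean of $h_{\beta_1},\dots,h_{\beta_n}$. The value of the word is
\[\psi(\alpha a+nh)-\sum_{j=1}^nq(h_{\beta_j})\leq F_\alpha(h)\leq F_\alpha(h_\alpha).\]
If it equals $F_\alpha(h_\alpha)$, then $h\in H_\alpha$ and, by strict convexity, every $h_{\beta_j}$ equals $h$. This forces $\beta_j=\alpha$ for all $j$. Thus exactly one word $\kappa_\alpha^0$ of type $\alpha$ attains the largest value $F_\alpha(h_\alpha)$. It consists of $\alpha_i$ copies of $(i,\alpha)$ for each $i$.

\medskip\noindent\textbf{Step 3: splitting one letter.}
The matrix $\ell'(z_\alpha)$ is symmetric and nonzero, so there is $x_\alpha\in\CC^s$ with $(\ell'(z_\alpha)x_\alpha)\cdot x_\alpha=-1$. The function $\chi_\alpha(\theta)=\psi(z_\alpha+\theta x_\alpha)$ of a real variable satisfies $\chi_\alpha''(0)=-1$, and is strictly concave near $0$. Let $\theta>0$ be small. For each $\alpha\in A$, choose $i=i(\alpha)$ with $\alpha_i\geq1$, and add to $S_i$ a new letter $\sigma_\alpha$ with
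\[\lambda_{\sigma_\alpha}=a_i+h_\alpha+\theta x_\alpha,\qquad t_{\sigma_\alpha}=q(h_\alpha)+\theta\chi_\alpha'(\theta).\]
For small $\theta$, all the frequencies have norm less than $r$ and all the costs are positive.

Replacing each $\sigma_\beta$ by $(i(\beta),\beta)$ turns a word of type $\alpha$ into a word of the first alphabet, which we call its reduction. As $\theta\to0$, the value of a word tends to that of its reduction. So, for small $\theta$, the words of type $\alpha$ whose reduction is not $\kappa_\alpha^0$ have value less than $F_\alpha(h_\alpha)$. The remaining words are obtained from $\kappa_\alpha^0$ by changing $j$ copies of $(i(\alpha),\alpha)$ into $\sigma_\alpha$, with $0\leq j\leq\alpha_{i(\alpha)}$. Their values are
\[\chi_\alpha(j\theta)-j\theta\chi_\alpha'(\theta)-|\alpha|q(h_\alpha).\]
By strict concavity, this expression has a strict maximum at $j=1$. For $j=0$ it equals $F_\alpha(h_\alpha)>m(|\alpha|r)-\gamma$. Hence the words $\kappa_\alpha$ corresponding to $j=1$ satisfy (1) and (2).\qed

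\subsection{Proof of Lemma \ref{lem:interpolation}}

The Lagrange polynomials of the grid $Z_k$ are
\[Q_\xi(\lambda)=\prod_{j=1}^s\Big(\frac1k\sum_{\nu=0}^{k-1}(\lambda_j/\xi_j)^\nu\Big),\]
and $Q=\sum_\xi Q(\xi)Q_\xi$ for every polynomial $Q$ of degree less than $k$. Define $L_\xi(f)=(Q_\xi(D-w)f)(0)$, so that $L_\xi(E(\lambda))=Q_\xi(\lambda-w)$. By integration, it suffices to prove both inequalities for $f=E(\lambda)$, $|\lambda|\leq R$, with $1$ in place of $\|f\|_R$. First,
\[\sum_\xi|Q_\xi(\lambda-w)|\leq k^s\Big(1+\frac{\sqrt s\,(R+|w|)}\delta\Big)^{sk}\leq C_1^k\]
for some $C_1\geq1$ independent of $k$ and $\lambda$. Next, let
\[h=E(\lambda)-\sum_\xi Q_\xi(\lambda-w)E(w+\xi).\]
The interpolation formula for $Q(\zeta)=(\zeta\cdot z)^j$, $j<k$, shows that $E(-w)h$, and hence $h$, vanishes to order at least $k$ at $0$. On $B(k)$ we have $|h|\leq C^k$, where $C=2C_1e^{R+|w|+\delta}$. The Schwarz lemma on complex lines through $0$ gives $|h(z)|\leq C^k(|z|/k)^k$ for $|z|\leq k$.\qed

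\section{Upper frequently hypercyclic algebras}\label{sec:upper}

\subsection{Following periodic orbits}

The span of the functions $E(\lambda)$ such that $\phi(\lambda)$ is a root of unity consists of periodic points of $T$, and it is dense in $X$ (see \cite{GS91}). We recall why. If $L\in X^*$ vanishes on it, then the entire function $F(\lambda)=L(E(\lambda))$ vanishes on $\{|\phi|=1\}$, because $\phi$ is open. If $F$ were not zero, the dense connected set $\{F\neq0\}$ would be split by the nonempty open sets $\{|\phi|<1\}$ and $\{|\phi|>1\}$. Hence $F=0$, and $L$ vanishes on the polynomials.

We fix a countable subset $\mathcal D$ of this span which is dense in $X$. A \emph{target} is a family $v\in\mathcal D^A$, where $d\geq1$ and $A\subset\NN^d\setminus\{0\}$ is finite and nonempty. There are countably many targets. We say that a sequence $u=(u_i)_{i\geq1}$ in $X$ \emph{follows $v$ at time $N$ with rate $\rho$} if
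\[|T^{N+j}(u^\alpha)-T^jv_\alpha|<e^{-N}\text{ on }B(\rho N)\qquad(\alpha\in A,\ 0\leq j\leq\rho N).\]
This is an open condition on $(u_1,\dots,u_d)$. By Theorem \ref{thm:cancel}(b), it holds as soon as, for some $c\in K_N$, the family
\begin{equation}\label{eq:error}
y_\alpha=T^N\big(u^\alpha-g_N(c)^\alpha\big)-v_\alpha,\qquad\alpha\in A,
\end{equation}
belongs to $\mathcal Y_N$ and satisfies $\Phi_N(c,y)=c$. To estimate $y_\alpha$ we shall use the following telescoping property.
\begin{itemize}
\item[$(*)$] If $n=|\alpha|$, then $u^\alpha-g^\alpha$ is a sum of $n$ products, each made of one factor $u_i-g_i$ and $n-1$ factors taken among $u_1,\dots,u_d,g_1,\dots,g_d$.
\end{itemize}

\begin{lemma}\label{lem:criterion}
Suppose that, for each target $v$, there are $\rho>0$ and an increasing sequence of integers $(N_k)$ such that $u$ follows $v$ at all times $N_k$ with rate $\rho$. Then every family $(u^\alpha)_{\alpha\in A}$ is upper frequently hypercyclic for $T\oplus\cdots\oplus T$, and $u$ freely generates an upper frequently hypercyclic algebra. If moreover $\sup_kN_{k+1}/N_k<\infty$ for each target, the word ``upper'' can be removed.
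\end{lemma}

\begin{proof}
A nonempty open set $V\subset X^A$ contains a target $v$. Let $p$ be a common period of the $v_\alpha$. For large $k$, we have $(T^{N_k+j}(u^\alpha))_\alpha\in V$ for all multiples $j$ of $p$ in $[0,\rho N_k]$. This gives at least $\rho N_k/p$ visits to $V$ up to time $(1+\rho)N_k$. So the visits have positive upper density, and positive lower density if $N_{k+1}/N_k$ is bounded.

Let $P=\sum_{\alpha\in A}\hat P(\alpha)z^\alpha$ be a nonzero polynomial without constant term. The map $(f_\alpha)\mapsto\sum\hat P(\alpha)f_\alpha$ is a continuous surjection from $X^A$ onto $X$ which intertwines $T\oplus\cdots\oplus T$ and $T$. Hence $P(u)$ is (upper) frequently hypercyclic. In particular $P(u)\neq0$, so the algebra is free.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The dense sequences form a residual set, so (iii) implies (ii) by the second paragraph of the last proof. Clearly (ii) implies (i). That (i) implies (iv) is the argument of \cite{ACPS07}. If (iv) fails, $\phi(D)$ is a multiple of a translation, and the orbit of $f^2$ consists of squares. By Hurwitz's theorem on the first coordinate axis, the function $z_1$ is not a limit of squares.

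Assume (iv), and fix $r>0$ with $m(r)>0$. Let $v\in\mathcal D^A$ be a target. Choose $\gamma,R>0$ such that, for all $\alpha\in A$ and $n=|\alpha|$,
\[\max\big(0,m(nr-r/2)\big)\leq m(nr)-2\gamma,\qquad R\geq nr,\qquad\|v_\alpha\|_R<\infty.\]
Theorem \ref{thm:cancel} provides a number $\rho$, which depends only on the target. We claim that, for each $k$, the open set of sequences which follow $v$ with rate $\rho$ at some time $N\geq k$ is dense.

Let $p_1,\dots,p_d$ be polynomials. For large $N$ and $c\in K_N$, put $u_i=p_i+g_{N,i}(c)$, $i\leq d$, and define $y(c)$ by \eqref{eq:error}. Let $\Gamma=1+\max_i\|p_i\|_{r/2}$. By $(*)$ and \eqref{eq:norms}, we have $\|u^\alpha-g_N(c)^\alpha\|_{nr-r/2}\leq n\Gamma^n$. Therefore
\[\|y_\alpha(c)\|_R\leq\big(n\Gamma^n+\|v_\alpha\|_R\big)e^{N(m(nr)-2\gamma)}.\]
For large $N$, it follows that $y(c)\in\mathcal Y_N$ for all $c\in K_N$. By Brouwer's theorem, the continuous map $c\mapsto\Phi_N(c,y(c))$ has a fixed point in $K_N$. Any sequence which begins with the corresponding $u_1,\dots,u_d$ follows $v$ at time $N$ with rate $\rho$. Moreover $\|u_i-p_i\|_r\leq e^{-\rho N}$, so $u_i\to p_i$ in $X$ as $N\to\infty$. This proves the claim. Baire's theorem and Lemma \ref{lem:criterion} now give (iii).\qed

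\section{Frequently hypercyclic algebras}\label{sec:frequent}

\subsection{Localization of the degrees}

We now want to follow each target along a geometric sequence of times. The point is that, for a symbol of positive lower type, the dominant part of $T^N(u^\alpha)$ involves only the Taylor coefficients of the $u_i$ of degree comparable to $N$, with constants independent of $\alpha$.

For $I\subset\NN$, let $\Pi_If$ be the sum of the homogeneous components of $f$ whose degree is in $I$. For any $t>0$, the component of degree $k$ is the mean of $\zeta^{-k}f(\zeta z)$ over $|\zeta|=t$. Consequently
\begin{equation}\label{eq:projection}
\|\Pi_If\|_{tr}\leq\|f\|_r\sum_{k\in I}t^{-k}.
\end{equation}

\begin{lemma}\label{lem:slopes}
Assume that $\phi$ has positive lower type and that $m(r)>0$. There exist $0<a<b$ such that, for every $n\geq1$, one can find $t_n\in(0,1)$ and $t_n'\in(1,2)$ with
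\[m\big((n-1+t_n)r\big)-a\log t_n<m(nr),\qquad m\big((n-1+t'_n)r\big)-b\log t'_n<m(nr).\]
\end{lemma}

\begin{proof}
Since $m$ is a strictly increasing convex function of $\log x$, it has one-sided derivatives $0<m'_-\leq m'_+<\infty$. By our assumptions, there are $c',c''>0$ with $c'x\leq m(x)\leq c''x$ for $x\geq r$. Put $L=2c''/c'$. For $x\geq Lr$, convexity gives
\[xm'_+(x)\leq m(ex)-m(x)\leq ec''x,\qquad xm'_-(x)\log L\geq m(x)-m(x/L)\geq c'x/2.\]
Hence there are $a,b>0$ such that $a<rm'_-(nr)\leq rm'_+(nr)<b$ for all $n\geq1$. It is then enough to take $t_n$ and $t_n'$ close to $1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:frequent}}

Let $a,b$ be given by Lemma \ref{lem:slopes}. Fix an integer $Q>b/a$ and put $N_j=Q^j$. The sets $I_j=\NN\cap[aN_j,bN_j]$ are pairwise disjoint. Fix also a sequence of polynomials $(p_i)_{i\geq1}$ which is dense in $X$.

Enumerate the targets as $v^l\in\mathcal D^{A_l}$, $l\geq1$, with $A_l\subset\NN^{d_l}\setminus\{0\}$. For each $l$ choose $\gamma_l,R_l>0$ such that, for $\alpha\in A_l$ and $n=|\alpha|$:
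\begin{itemize}
\item $m(nr)-2\gamma_l$ is positive and larger than both left hand sides in Lemma \ref{lem:slopes};
\item $R_l\geq(n+1)r$ and $\|v^l_\alpha\|_{R_l}<\infty$.
\end{itemize}
Apply Theorem \ref{thm:cancel} to $A_l,r,R_l,\gamma_l$, and call $\rho_l$ the resulting rate. Let $J_l$ be the set of odd multiples of $2^l$ which exceed a threshold $j_l$. We take $j_l$ so large that the theorem applies to $N_j$ for all $j\in J_l$, and that
\begin{equation}\label{eq:threshold}
aN_j>\max_{i\leq d_l}\deg p_i\quad(j\in J_l),\qquad\sum_{j\in J_l}(bN_j+1)e^{-\rho_lN_j}\leq2^{-l}.
\end{equation}
One more condition on $j_l$ will be imposed below. The sets $J_l$ are disjoint; let $J$ be their union. For $j\in J_l$, denote by $K^j,g^j,\Phi^j,\mathcal Y^j$ the objects of Theorem \ref{thm:cancel} for $N=N_j$, and set $g^j_i=0$ for $i>d_l$.

For $c=(c_j)$ in the compact convex set $K=\prod_{j\in J}K^j$, define
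\[u_i(c)=p_i+\sum_{j\in J}\Pi_{I_j}g^j_i(c_j).\]
By \eqref{eq:projection} with $t=1$ and by \eqref{eq:threshold}, the series converges for $\|\cdot\|_r$, uniformly in $c$. So $u_i:K\to X$ is continuous and
\begin{equation}\label{eq:close}
\|u_i(c)-p_i\|_r\leq\sum_{l;\ d_l\geq i}2^{-l}\leq1.
\end{equation}

Fix $j\in J_l$ and write $N=N_j$, $u=u(c)$, $g=g^j(c_j)$. For $i\leq d_l$, the norms $\|\cdot\|_r$ of $u_i$, $g_i$ and $u_i-g_i$ are at most $\Gamma_l=2+\max_{i\leq d_l}\|p_i\|_r$. By construction, $\Pi_{I_j}(u_i-g_i)=0$. Thus $u_i-g_i=f_i^-+f_i^+$, where $f_i^-$ collects the degrees less than $aN$ and $f_i^+$ those greater than $bN$. Let $\alpha\in A_l$ and $n=|\alpha|$. From \eqref{eq:projection},
\[\|f_i^-\|_{t_nr}\leq\frac{\Gamma_l}{1-t_n}\,t_n^{-aN},\qquad\|f_i^+\|_{t_n'r}\leq\frac{\Gamma_l\,t_n'}{t_n'-1}\,(t_n')^{-bN}.\]
Together with $(*)$, \eqref{eq:norms} and the choice of $\gamma_l$, this yields
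\[\|T^N(u^\alpha-g^\alpha)\|_{R_l}\leq n\Gamma_l^n\Big(\frac1{1-t_n}+\frac{t_n'}{t_n'-1}\Big)e^{N(m(nr)-2\gamma_l)}.\]
The factor in front of the exponential depends neither on $c$, nor on $j\in J_l$, nor on the thresholds. So, if $j_l$ is large enough, the family $y^j(c)$ defined by \eqref{eq:error} for the target $v^l$ belongs to $\mathcal Y^j$, for all $j\in J_l$ and all $c\in K$.

The map $c\mapsto\big(\Phi^j(c_j,y^j(c))\big)_{j\in J}$ is therefore a continuous self-map of $K$. By the Schauder--Tychonoff theorem it has a fixed point $c$. The sequence $u(c)$ follows $v^l$ with rate $\rho_l$ at all times $N_j$, $j\in J_l$, and these times form a geometric progression. By Lemma \ref{lem:criterion}, $u(c)$ freely generates a frequently hypercyclic algebra. The sum in \eqref{eq:close} tends to zero as $i\to\infty$, so the sequence $(u_i(c))$ is dense. Finally $\|u_i(c)\|_r<\infty$, so $u_i(c)$ has exponential type at most $r$.\qed

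\subsection{Application to composition operators}

We prove Corollary \ref{cor:composition}. If $P(z)=cz^k$, then $P(C_\varphi)$ maps squares to squares, and Hurwitz's theorem excludes a hypercyclic algebra. Otherwise $P$ is nonconstant and has a nonzero root. Then $\phi(z)=P(e^z)$ has zeros and positive lower type, so Theorem \ref{thm:frequent} applies to it.

There is a univalent map $h:\Omega\to\CC$ such that $h\circ\varphi=h+1$. If $\Omega=\CC$, this is clear because $\varphi$ is a nontrivial translation. If not, we may assume that $\Omega$ is the unit disk. We then use the classical theorem that Abel's equation $h\circ\varphi=h+1$ has a univalent solution for every univalent self-map of the disk without fixed point (\cite{Cow81}; see also \cite[Theorem 2.4]{CO26}).

The map $f\mapsto f\circ h$ is a continuous injective algebra homomorphism from $H(\CC)$ into $H(\Omega)$, and it intertwines $\phi(D)$ and $P(C_\varphi)$. Its range is dense by Runge's theorem, since $h(\Omega)$ is simply connected. It therefore carries the algebra of Theorem \ref{thm:frequent} onto an algebra with the required properties.\qed

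\section{The derivation operator}\label{sec:maclane}

We prove Theorem \ref{thm:maclane}; here $s=1$ and $T=D$. Lemma \ref{lem:slopes} is no longer available, since $D^N(u^n)$ is governed by the coefficients of $u$ of degree close to $N/n$. We use shorter blocks of coefficients instead, and separate them by arithmetic conditions.

Enumerate the nonempty finite tuples of elements of $\mathcal D$ as $v^l=(v^l_1,\dots,v^l_{\nu_l})$, $l\geq1$. As in Lemma \ref{lem:criterion}, it is enough to find $u\in H(\CC)$ such that, for each $l$, the orbit of $(u,u^2,\dots,u^{\nu_l})$ under $D\oplus\cdots\oplus D$ tends to $v^l$ along a set of positive lower density. When $l$ is fixed we write $\nu$ and $v$ for $\nu_l$ and $v^l$.

\subsection{The blocks}

For $x\geq3$, let $\Delta(x)$ be the largest power of $2$ not exceeding $x/\sqrt{\log x}$. If $3\leq x\leq x'$, then
\begin{equation}\label{eq:delta}
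\Delta(x)\text{ divides }\Delta(x')\qquad\text{and}\qquad\Delta(x)\geq\frac{x}{2x'}\Delta(x').
\end{equation}
Let $w_l=\nu_1+\cdots+\nu_l$, with $w_0=0$. Let $\mathcal N_l$ be the set of integers $N$, above a large threshold depending on $l$, such that
\begin{itemize}
\item $N$ is a multiple of $\nu!\,\Delta(N)$, and its $3$-adic valuation is $w_l$;
\item $N\in[Y,(1+1/\nu)Y)$ for some power $Y$ of $2\nu$.
\end{itemize}
The integers $k=N/n$, with $l\geq1$, $N\in\mathcal N_l$ and $1\leq n\leq\nu_l$, will be called \emph{centres}. A centre determines $(l,N,n)$. Indeed, its $3$-adic valuation lies in $(w_{l-1},w_l]$, which determines $l$. Moreover, $N/n=N'/n'$ with $n<n'\leq\nu$ would give $N'/N\in[1+1/\nu,\nu]$, which the second condition excludes.

To the centre $k=N/n$ we attach the block
\[B_k=\{k\}\cup\{k+h;\ b\leq h<2b\},\qquad b=b(N)=\Big\lfloor\frac{\Delta(N)}{64\nu^2}\Big\rfloor.\]
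By \eqref{eq:delta}, $k$ is a multiple of $\Delta(k)$ and $B_k\subset[k,k+\Delta(k)/2]$. Two centres $k'<k$ are both multiples of $\Delta(k')$, so $k-k'\geq\Delta(k')$. Hence the blocks are disjoint, and $B_{k'}$ is at distance at least $(k-k')/2$ from $k$. Distinguishing the cases $k'\geq k/2$ and $k'<k/2$, we also get $k-k'\geq\Delta(k)/4$. The blocks to the right of $B_k$ are at distance at least $\Delta(k)$ from $k$. Altogether, for distinct centres $k=N/n$ and $k'$,
\begin{equation}\label{eq:gap}
\operatorname{dist}(k,B_{k'})\geq\frac{\Delta(k)}8\geq\frac{\Delta(N)}{16\nu}.
\end{equation}

\subsection{The coefficients}

We look for $u(z)=\sum_ic_i(2z)^i/i!$, with $c_i=1$ at the centres and $c_i=0$ outside the blocks. The other coefficients are unknowns in the closed unit disk. Leibniz's formula gives
\begin{equation}\label{eq:leibniz}
(u^n)^{(M)}(0)=(2n)^M\sum_{i_1+\cdots+i_n=M}\pi(\mathbf i)\,c_{i_1}\cdots c_{i_n},\qquad\pi(\mathbf i)=\frac{n^{-M}M!}{i_1!\cdots i_n!}.
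\end{equation}
We need two standard estimates for the multinomial probability $\pi$:
\begin{gather*}
\pi\Big\{\mathbf i;\ \max_j|i_j-M/n|\geq t\Big\}\leq2ne^{-2t^2/M},\\
(M+1)^n\pi(\mathbf i)\geq\exp\Big(-\sum_ji_j\log\frac{ni_j}M\Big)\geq\exp\Big(-\frac nM\sum_j(i_j-M/n)^2\Big).
\end{gather*}
The first follows from Hoeffding's inequality \cite{Hoe63}. The second is \cite[Theorem 11.1.4]{CT06}, followed by $\log x\leq x-1$.

Let $k=N/n$ be a centre, $b\leq h<2b$ and $M=N+h$. Put $t=\Delta(N)/(32\nu)$, so that $h\leq t$ and $nh^2\leq t^2$. The elements of $B_k^n$ with sum $M$ are exactly the permutations of $(k,\dots,k,k+h)$. By \eqref{eq:gap}, any other tuple which contributes to \eqref{eq:leibniz} has an entry at distance at least $2t$ from $k$, hence at least $t$ from $M/n$. Therefore
\[(2n)^{-M}(u^n)^{(M)}(0)=\pi_{k,h}\,c_{k+h}+G_{k,h}(c),\]
where $G_{k,h}$ is a polynomial in finitely many unknowns and
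\[\pi_{k,h}\geq(M+1)^{-n}e^{-t^2/M},\qquad|G_{k,h}(c)|\leq2ne^{-2t^2/M}.\]
For fixed $l$, the quantity $t^2/M$ is comparable to $N/\log N$. The derivatives of $v_n$ at $0$ are bounded, since $v_n$ is a periodic point of $D$. So, if the threshold defining $\mathcal N_l$ is large enough, the number
\[c'_{k+h}=\frac{(2n)^{-M}v_n^{(h)}(0)-G_{k,h}(c)}{\pi_{k,h}}\]
has modulus at most $1$, whatever the values of the unknowns. Thus $c\mapsto c'$ is a continuous self-map of a product of closed disks. By the Schauder--Tychonoff theorem it has a fixed point. The corresponding function $u$ satisfies
\begin{equation}\label{eq:match}
(u^n)^{(N+h)}(0)=v_n^{(h)}(0)\qquad(N\in\mathcal N_l,\ 1\leq n\leq\nu,\ b\leq h<2b).
\end{equation}

\subsection{End of the proof}

Fix $l$ and a common period $p$ of $v_1,\dots,v_\nu$. Let $\mathcal T_l$ be the set of integers $N+h$, where $N\in\mathcal N_l$ and $h$ is a multiple of $p$ in $[b,3b/2]$. For such an integer and $n\leq\nu$, put $f=D^{N+h}(u^n)-v_n$. By \eqref{eq:match}, $f^{(i)}(0)=0$ for $i<b/2$. By \eqref{eq:leibniz}, $|f^{(i)}(0)|\leq C(2\nu)^{2N+i}$ for all $i$, with $C$ depending only on $l$. Hence, for every $R>0$,
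\[\sup_{B(R)}|f|\leq C(2\nu)^{2N}\sum_{i\geq b/2}\frac{(2\nu R)^i}{i!}.\]
This tends to zero as $N\to\infty$, because $(b\log b)/N\to\infty$.

It remains to count $\mathcal T_l$. Let $Y$ be a large power of $2\nu$, and let $L$ be the least common multiple of $\nu!$ and $3^{w_l}$. The $3$-adic valuation of $L$ is $w_l$. Every integer $iL\Delta(2Y)$ in $[Y,(1+1/\nu)Y)$ with $i$ prime to $3$ belongs to $\mathcal N_l$. Up to constants depending on $l$, there are $Y/\Delta(2Y)$ such integers, and each of them provides $\Delta(2Y)$ elements of $\mathcal T_l\cap[0,3Y]$. These elements are distinct, since $h<\Delta(2Y)$. So $\card(\mathcal T_l\cap[0,3Y])\geq\veps_lY$ for some $\veps_l>0$. As $Y$ runs through a geometric progression, $\mathcal T_l$ has positive lower density.\qed

\end{document}
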